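\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsubsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\on}{\operatorname}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\AT}{\mathfrak{AT}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Hk}{\on{Hk}}
\newcommand{\Hecke}{\on{Hecke}}
\newcommand{\IC}{\on{IC}}
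\newcommand{\Ker}{\on{Ker}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\gr}{\on{gr}}
\newcommand{\Sing}{\on{SS}}
\newcommand{\Nilp}{\on{Nilp}}
\newcommand{\LocSys}{\on{LocSys}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\temp}{\textnormal{-temp}}
\renewcommand{\subset}{\subseteq}

\title{A microlocal proof of the Arinkin-Gaitsgory temperedness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing

\begin{abstract}
Temperedness of a $D$-module on $\Bun_G$ is defined using Hecke functors at one point of the curve. F\ae rgeman and Raskin proved that the choice of point does not matter, as Arinkin and Gaitsgory had conjectured. Their proof rests on Gaitsgory's spectral action, which is a deep theorem. We give a direct proof in which local systems never appear. It uses textbook properties of singular support and the fact that $G$-bundles on a curve are generically trivial.
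\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main theorem}

\subsubsection{}

Fix a field $k$ of characteristic $0$, a split reductive $k$-group $G$ with dual group $\check G$, and a smooth projective geometrically connected $k$-curve $X$. We write $D(\Bun_G)$ for the DG category of all $D$-modules on the stack of $G$-bundles on $X$.

\subsubsection{}

To a point $x\in X(k)$, Arinkin and Gaitsgory \cite[\S 12]{AG} attach a full subcategory:
\[
D(\Bun_G)^{x\temp}\subset D(\Bun_G).
\]
It is the automorphic counterpart of $\QCoh(\LocSys_{\check G})\subset\IndCoh_{\Nilp}(\LocSys_{\check G})$, and we recall its definition in \S\ref{sss:temp}. No point of $X$ is involved on the spectral side, which led them to conjecture the following.

\begin{thm}\label{t:main}
For all $x,y\in X(k)$, we have $D(\Bun_G)^{x\temp}=D(\Bun_G)^{y\temp}$.
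\end{thm}

This is the main theorem of F\ae rgeman and Raskin \cite{FR1}. The aim of this note is to give a simpler proof.

\subsection{Relation to earlier work}

\subsubsection{}

The proof in \cite{FR1} uses the action of $\QCoh(\LocSys_{\check G})$ on $D(\Bun_G)$. The existence of this action is Gaitsgory's generalized vanishing theorem \cite{Gai}, which in turn depends on opers and on localization of Kac-Moody representations at critical level. The proof also uses dualizability of $D(\Bun_G)$, commutativity of the derived spherical category, and equivariance of derived Satake under automorphisms of the disc.

We use none of these results. Derived Satake at a point enters only through the definition of temperedness.

\subsubsection{}

An earlier strategy, due to Beraldo, aims at a stronger statement; see \cite[\S 1.2]{FR1}. It refines the spectral action by means of factorizable derived Satake, which has since been established by Campbell and Raskin \cite{CR}.

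For sheaves with nilpotent singular support there are lighter arguments. One is sketched in \cite[\S 1.3]{FR1}, using the theorem of Nadler and Yun \cite{NY} that Hecke transforms of such sheaves are locally constant along $X$. Taylor \cite{Tay} has a microlocal approach in the Betti setting, by way of Whittaker averaging; to remove the nilpotence hypothesis he appeals to \cite{FR1} (see \cite[Remark 12]{Tay}).

\subsubsection{}

We keep the opening move of \cite{FR1}, which is to let the point vary and to compare the kernel of the resulting family of functors with the kernel of one member. In particular, our Theorem \ref{t:ker} is a version of their Theorem 2.2.2.1.

Step 1 of our proof is a microlocal form of the well-known local acyclicity of Hecke transforms over the curve (cf. \cite{BG}). Its method, which is to estimate singular support on resolutions of Schubert varieties, is that of \cite{NY}. What we believe to be new is Step 2, which shows that this weak property can take the place of local constancy.

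\subsection{Outline of the argument}

\subsubsection{}

An object $\sG$ is $x$-tempered when a certain Hecke functor $\AT_x\star-$ kills it. Choose an open $U\subset X$ containing $x$ and $y$, with an \'etale coordinate $t$. The objects $\AT_u\star\sG$ are then the fibers of a single object:
\[
\sM\in D(\Bun_G\times U).
\]
We show that if one fiber of $\sM$ vanishes, then $\sM$ vanishes.

\subsubsection{}

In general $\sM$ is not locally constant along $U$. However, its singular support never contains the covector $dt$, because this condition survives smooth pullback and proper pushforward.

It follows that the support of a non-zero cohomology sheaf of $\sM$ meets the generic fiber of $\Bun_G\times U\to U$, and misses every fiber on which $\sM$ restricts to zero. But every point of $\Bun_G$ lies in the image of a projective scheme. So a point of the generic fiber specializes into every closed fiber, and the support cannot miss any of them.

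\section{Preliminary material}

A \emph{variety} is a separated $k$-scheme of finite type. A \emph{chart} of a smooth stack is a smooth map to it from an affine variety. On smooth varieties we use left $D$-modules, so $f^!$ agrees up to shift with the derived $\sO$-module pullback $Lf^*$. Shifts will play no role. We write $f_*$ for de Rham pushforward. The word \emph{module} refers to an object of the abelian category of quasi-coherent $D$-modules, and \emph{coherent} modules are those coherent over $D$.

\subsection{Hecke functors}

\subsubsection{}\label{sss:gen}

Let $\fL^+G$ and $\Gr_G$ be the arc group and the affine Grassmannian of the standard disc $\on{Spf}k[[z]]$, and put $\sH^{sph}\coloneqq D(\Gr_G)^{\fL^+G}$. This category is generated under shifts and colimits by the sheaves $\IC_\lambda$ of the Schubert varieties $\overline{\Gr}{}^\lambda_G$. Indeed, it is compactly generated, and its compact objects are bounded with cohomology sheaves of finite length (see \cite[\S 12]{AG}).

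For each dominant coweight $\lambda$, choose an $\fL^+G$-equivariant resolution of singularities:
\[
\rho_\lambda:Z_\lambda\to\overline{\Gr}{}^\lambda_G
\]
obtained by blowing up invariant centers \cite[Theorem 3.36 and Proposition 3.9.1]{Kol}. Among the composition factors of $\rho_{\lambda,*}\omega_{Z_\lambda}$, the sheaf $\IC_\lambda$ occurs once, and the others are $\IC_\mu$ with $\mu<\lambda$. By induction, the objects $\rho_{\lambda,*}\omega_{Z_\lambda}$ also generate $\sH^{sph}$ under shifts and colimits.

\subsubsection{}\label{sss:coord}

Let $U\subset X$ be a non-empty affine open and let $t:U\to\mathbb A^1$ be \'etale. For every $R$-point $u$ of $U$, the function $z=t-t(u)$ identifies the formal neighborhood of the graph of $u$ with $\on{Spf}R[[z]]$.

In particular, for $x\in U(k)$ we obtain an equivalence between $\sH^{sph}$ and the spherical category $\sH^{sph}_x$ at $x$. We denote it by $\sF\mapsto\sF_x$.

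\subsubsection{}

Let $\Hk$ be the Hecke stack over $U$. It classifies a point $u$ of $U$, two $G$-bundles $\sP$ and $\sP'$, and an isomorphism between them away from $u$. Remembering $(\sP,u)$ and $(\sP',u)$, respectively, gives maps over $U$:
\[
\Bun_G\times U\xleftarrow{\ p\ }\Hk\xrightarrow{\ q\ }\Bun_G\times U.
\]
By \S\ref{sss:coord}, trivializations of $\sP$ on the disc at $u$ form an $\fL^+G$-torsor over $\Bun_G\times U$, and $p$ is the associated bundle with fiber $\Gr_G$. On the subbundle with fiber $\overline{\Gr}{}^\lambda_G$, the map $q$ is schematic and proper.

Let $r:\Hk\to\fL^+G\backslash\Gr_G$ be the projection. For $\sF\in\sH^{sph}$ and $\sG\in D(\Bun_G)$, set:
\[
\Hecke_{\sF}(\sG)\coloneqq q_*\big(p^!(\sG\boxtimes\omega_U)\overset{!}{\otimes}r^!\sF\big)\in D(\Bun_G\times U).
\]
This commutes with shifts and colimits in $\sF$.

For a closed point $u\in U$, we write $i_u$ for the inclusion of the fiber over $u$ into any space over $U$. For $x\in U(k)$, base change gives:
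\begin{equation}\label{eq:fiber}
i_x^!\Hecke_{\sF}(\sG)\simeq\sF_x\star\sG,
\end{equation}
where $\star$ is the usual action of $\sH^{sph}_x$ on $D(\Bun_G)$.

\subsection{An intermediate result}

\subsubsection{}

We will deduce Theorem \ref{t:main} from the following statement, which is proved in \S\ref{s:pf}.

\begin{thm}\label{t:ker}
For every $\sF\in\sH^{sph}$ and every $x\in U(k)$, we have $\Ker(\sF_x\star-)=\Ker(\Hecke_{\sF})$.
\end{thm}

\subsubsection{Tempered objects}\label{sss:temp}

Put $\sS\coloneqq(\on{pt}\times_{\check{\mathfrak g}}\on{pt})/\check G$, and let $\iota:\mathbb B\check G\to\sS$ be its underlying classical stack. Derived Satake (\cite{BF}, \cite[\S 12]{AG}) is an equivalence:
\[
\sH_x^{sph}\simeq\IndCoh_{\Nilp}(\sS).
\]
It matches the IC sheaves with the projections to $\IndCoh_{\Nilp}(\sS)$ of the objects $\iota_*V$, for $V$ an irreducible representation of $\check G$. It gives a fully faithful functor $\Xi:\QCoh(\sS)\to\sH^{sph}_x$ with right adjoint $\Psi$. Writing $\delta_1$ for the monoidal unit, one defines:
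\[
\AT_x\coloneqq\Ker(\Xi\Psi(\delta_1)\to\delta_1),\qquad
D(\Bun_G)^{x\temp}\coloneqq\Ker(\AT_x\star-).
\]

The same formula for the standard disc defines $\AT\in\sH^{sph}$. Any formal coordinate at $x$ carries $\AT$ to $\AT_x$, so the notation agrees with that of \S\ref{sss:coord}.\footnote{This is implicit in the definition, but here is a check. The object $\AT_x$ depends only on the image of $\Xi$, which is generated by the perfect complexes. Compact objects of $\IndCoh_{\Nilp}(\sS)$ are coherent, and a coherent $\sK$ is perfect exactly when $\iota^*\sK$ has finite-dimensional total cohomology. So the perfect complexes are the compact objects $\sK\in\sH^{sph}_x$ for which $\bigoplus_{\lambda,n}\Hom(\sK,\IC_\lambda[n])$ is finite-dimensional. Every isomorphism of discs respects this description.}

\subsubsection{Proof of Theorem \ref{t:main}}

Choose a rational function $t$ on $X$ with simple zeros at $x$ and $y$. It is regular and \'etale on some affine open $U$ containing both points. Applying Theorem \ref{t:ker} twice gives:
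\[
\Ker(\AT_x\star-)=\Ker(\Hecke_{\AT})=\Ker(\AT_y\star-),
\]
as required. \qed

\subsection{Kashiwara's theorems}

\subsubsection{}

A coherent module $\sN$ on a smooth variety $Y$ has a singular support $\Sing(\sN)\subset T^*Y$. It is closed and conical, and its image in $Y$ is the support of $\sN$. In a short exact sequence, the singular support of the middle term is the union of those of the outer terms. We need two more standard facts, in which points are understood to be geometric points.

\begin{thm}[Kashiwara]\label{t:kas}
Let $f:Y\to Y'$ be a map of smooth varieties.
\begin{enumerate}
\item[(a)] Let $\sN$ be a coherent module on $Y'$. Suppose $f$ is non-characteristic for $\sN$, i.e., $df_w^*(\xi)\neq0$ for all $w\in Y$ and all non-zero $\xi\in\Sing(\sN)\cap T^*_{f(w)}Y'$. Then $Lf^*\sN=f^*\sN$ is a coherent module, and:
\[
\Sing(f^*\sN)=\{df_w^*(\xi)\mid w\in Y,\ \xi\in\Sing(\sN)\cap T^*_{f(w)}Y'\}.
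\]
\item[(b)] Let $\sN$ be a coherent module on $Y$, and suppose $f$ is proper. Then each $H^n(f_*\sN)$ is coherent. If $\xi\in T^*_{w'}Y'$ lies in its singular support, then $df_w^*(\xi)\in\Sing(\sN)$ for some $w\in f^{-1}(w')$.
\end{enumerate}
\end{thm}

See \cite[Theorem 4.7]{Kas} for (a) and \cite[Theorems 4.25 and 4.27]{Kas} for (b); compare \cite[\S\S 2.4--2.5]{HTT}. These references work over $\mathbb C$. The data descend to a finitely generated subfield of $k$, and the assertions are compatible with field extension and analytification, so they hold over $k$.

\section{Proof of Theorem \ref{t:ker}}\label{s:pf}

\subsection{Setup}

\subsubsection{}

Let $Y$ be a smooth variety over $U$. We also write $t$ for the pullback of $t$ to $Y$.

\begin{defin}
A module on $Y$ is \emph{transverse} if the singular support of each of its coherent submodules is disjoint from the graph of $dt$. An object of $D(Y)$ is \emph{transverse} if all of its cohomology modules are.
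\end{defin}

\begin{lem}\label{l:stable}
Let $f:Y\to Y'$ be a map of smooth varieties over $U$.
\begin{enumerate}
\item[(i)] Transverse modules are closed under subquotients, extensions and direct sums. Transverse objects of $D(Y)$ are closed under shifts and colimits.
\item[(ii)] If $f$ is smooth and $\sM\in D(Y')$ is transverse, then $f^!\sM$ is transverse. The converse holds if $f$ is smooth and surjective.
\item[(iii)] If $f$ is proper and $\sM\in D(Y)$ is transverse, then $f_*\sM$ is transverse.
\end{enumerate}
\end{lem}

\begin{proof}
Every module is the filtered union of its coherent submodules. So the first part of (i) follows from the behavior of $\Sing$ in exact sequences. It implies that transverse complexes are closed under shifts, cones and direct sums, which gives the second part.

In (ii) and (iii), the functors commute with colimits and have finite cohomological amplitude, and in (ii) the functor is exact up to shift. So we may assume that $\sM$ is a coherent module. Now $df^*(dt)=dt$, and $df^*$ is injective when $f$ is smooth. Thus (ii) follows from Theorem \ref{t:kas}(a), and (iii) from Theorem \ref{t:kas}(b).
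\end{proof}

\subsubsection{}

We call an object on a smooth stack over $U$ \emph{transverse} if it is so on every chart. By (ii), this may be checked on any smooth cover. Hence the lemma also holds for stacks, provided that $f$ is schematic in (iii).

By \eqref{eq:fiber}, Theorem \ref{t:ker} follows from two assertions:
\begin{itemize}
\item (\S\ref{ss:1}) Every object $\Hecke_{\sF}(\sG)$ is transverse.
\item (\S\ref{ss:2}) A transverse object of $D(\Bun_G\times U)$ with zero fiber at $x$ is zero.
\end{itemize}

\subsection{Step 1}\label{ss:1}

\subsubsection{}

The first assertion is a formal consequence of Lemma \ref{l:stable}.

\begin{prop}
For all $\sF\in\sH^{sph}$ and $\sG\in D(\Bun_G)$, the object $\Hecke_{\sF}(\sG)$ is transverse.
\end{prop}

\begin{proof}
First, $\sG\boxtimes\omega_U$ is transverse. Indeed, for a chart $S\to\Bun_G$, its cohomology modules on $S\times U$ are unions of pullbacks of coherent modules on $S$. The singular covectors of such a pullback have zero component along $U$.

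By \S\ref{sss:gen} and Lemma \ref{l:stable}(i), we may assume that $\sF=\rho_{\lambda,*}\omega_{Z_\lambda}$. Let $\sZ\to\Hk$ be the base change along $r$ of the map $\fL^+G\backslash Z_\lambda\to\fL^+G\backslash\Gr_G$. Let $\widetilde p$ and $\widetilde q$ be its compositions with $p$ and $q$. Base change and the projection formula give:
\[
\Hecke_{\sF}(\sG)\simeq\widetilde q_*\,\widetilde p^{\,!}(\sG\boxtimes\omega_U).
\]
The map $\widetilde p$ is a fiber bundle with fiber $Z_\lambda$, so it is smooth, and $\sZ$ is a smooth stack. The map $\widetilde q$ is schematic and proper. Both are maps over $U$, so we conclude by Lemma \ref{l:stable}(ii) and (iii).
\end{proof}

\subsection{Step 2}\label{ss:2}

\subsubsection{}

The following standard fact is our only global input.

\begin{lem}\label{l:proper}
Let $K/k$ be an algebraically closed field and let $\sP\in\Bun_G(K)$. There are a projective $k$-scheme $T$ and a map $T\to\Bun_G$ such that $\sP$ lifts to $T(K)$.
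\end{lem}

\begin{proof}
By the theorems of Tsen and Steinberg \cite[Theorem 1.9]{St}, every $G$-torsor over the function field of $X_K$ is trivial. So $\sP$ is trivial away from finitely many points, and therefore lifts to a $K$-point of the Beilinson-Drinfeld Grassmannian $\Gr_{G,X^m}$ for some $m$. The latter is ind-projective over $X^m$ \cite[Theorem 3.1.3]{Zhu}, hence over $k$.
\end{proof}

\subsubsection{}

It remains to prove the second assertion.

\begin{prop}\label{p:cons}
Let $\sM\in D(\Bun_G\times U)$ be transverse and let $x\in U(k)$. If $i_x^!\sM=0$, then $\sM=0$.
\end{prop}

\begin{proof}
A complex on a stack vanishes if its cohomology modules vanish on every chart. So we fix $n$ and show that $\sN\coloneqq H^n(\sM)$ is zero.

Let $\Sigma\subset|\Bun_G\times U|$ be the support of $\sN$. On a chart, this is the set of scheme-theoretic points where the stalk of the underlying quasi-coherent sheaf is non-zero; by flatness, it does not depend on the chart. It need not be closed, but on each chart it is a union of closed sets. Generizations lift along smooth maps, so the preimage of $\Sigma$ in any scheme mapping to $\Bun_G\times U$ is stable under specialization.

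\medskip

\noindent\emph{(1) If $\sN\neq0$, then $\Sigma$ has a point over the generic point of $U$.}

Work on $S\times U$, where $S$ is a chart of $\Bun_G$. For a closed point $u\in U$, the conormal bundle of $S\times u$ is spanned by $dt$. So $i_u$ is non-characteristic for every coherent transverse module. By Theorem \ref{t:kas}(a) and passage to unions, $L^{-1}i_u^*$ vanishes on all transverse modules. In other words, transverse modules have no $\sO_U$-torsion. In particular, $\sN$ embeds in its localization at the generic point of $U$.

\medskip

\noindent\emph{(2) The set $\Sigma$ has no point over $x$.}

Work again on $S\times U$. Since $S\times x$ is a Cartier divisor, $i_x^*\sN$ embeds in $H^n(Li_x^*\sM)=0$. Let $\sN'\subset\sN$ be a coherent submodule. The quotient $\sN/\sN'$ is transverse, so $L^{-1}i_x^*(\sN/\sN')=0$. Therefore $i_x^*\sN'$ embeds in $i_x^*\sN=0$. By the equality in Theorem \ref{t:kas}(a), $\Sing(\sN')$ has no point over $S\times x$. So the support of $\sN'$ misses $S\times x$. The claim follows, as $\sN$ is the union of such $\sN'$.

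\medskip

\noindent\emph{(3) Conclusion.}

Suppose $\sN\neq0$. Represent the point found in (1) by $(\sP,u)\in\Bun_G(K)\times U(K)$ with $K$ algebraically closed, and choose $T$ as in Lemma \ref{l:proper}. We obtain a point $a\in T\times U$ that maps into $\Sigma$ and lies over the generic point of $U$. The projection $T\times U\to U$ is closed and $U$ is irreducible, so $a$ specializes to a point $b$ over $x$. Then $b$ also maps into $\Sigma$, contradicting (2).
\end{proof}

Theorem \ref{t:ker}, and with it Theorem \ref{t:main}, is now proved.

\subsubsection{}

We end with two remarks, neither of which is needed above.

\begin{rem}
Proposition \ref{p:cons} fails if $\Bun_G$ is replaced by an arbitrary smooth variety: consider the delta module of the diagonal in $(U\setminus x)\times U$. Also, transversality cannot be weakened to local acyclicity in (2). The module $k[s,t^{\pm1}]e^{s/t}$ on $\mathbb A^2$ is finitely generated over $k[s,t]\langle\partial_s\rangle$ and has full support, yet its fiber at $t=0$ vanishes.
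\end{rem}

\begin{rem}
Some textbooks prove only the inclusion $\subset$ in Theorem \ref{t:kas}(a). Equality is elementary for smooth maps. Its one other use, in (2), can be replaced by the following argument.

Let $\sN'$ be coherent and transverse on $S\times U$, with $i_x^*\sN'=0$. We may assume that $x$ is the only zero of $t$, so $t$ acts bijectively on $\sN'$. Choose a good filtration, with Rees module $R$ and Rees parameter $\hbar$. By transversality, $\gr\sN'$ is finite over $A=\sO(T^*S\times U)$. So $Q=R/tR$ is finitely generated over the Rees algebra of $D_S\otimes\sO_U$. As $t\sN'=\sN'$, it is killed by a power of $\hbar$. By the snake lemma, the kernel and cokernel of $t$ on $\gr\sN'$ are those of $\hbar$ on $Q$. By nilpotence, they have finite filtrations with the same subquotients.

Suppose $\on{supp}_A(\gr\sN')$ meets $\{t=0\}$, and let $\mathfrak p$ be a generic point of the intersection. The kernel and cokernel above have the same length at $\mathfrak p$. If $(\gr\sN')_{\mathfrak p}$ had dimension one, the difference of these lengths would be a positive multiplicity. So it has dimension zero, and some component of $\Sing(\sN')$ lies in $\{t=0\}$. By involutivity \cite{Gab}, this component is stable under the Hamiltonian flow of $t$, which is translation by multiples of $dt$. This contradicts transversality, so the support of $\sN'$ misses $S\times x$.
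\end{rem}

\end{document}
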